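# Rademacher subsystems of optimal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin proved that a uniformly bounded orthonormal sequence has a subsequence equivalent in distribution to the Rademacher system, and that one can select $c\log N$ such functions out of $N$. We show that one can select $cp\log(eN/p)$ functions if Khintchine's upper inequality holds up to the exponent $p$. This order is optimal for all $2\le p\le N$, and the equivalence holds with coefficients in any normed space. A bounded subgaussian system has a proportional subsystem lying between two multiples of the Rademacher system in the convex order. We also obtain sharp density statements for infinite subsequences. Finally, we answer a question of Bourgain and Lewko: a uniformly bounded subgaussian orthonormal sequence need not be a finite union of Sidon sequences.

## 1. Introduction

All random variables are real and bounded. We write $\varepsilon=(\varepsilon_i)$ for independent uniform signs, $|a|$ for the Euclidean norm, and $f_S=(f_i)_{i\in S}$.

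Call $(f_i)$ a **$C$-Rademacher family** if, for every normed space, every finitely supported family $(y_i)$ in it, and every $z>0$,
$$
C^{-1}\,\mathbb P\Big(\Big\|\sum\varepsilon_iy_i\Big\|>Cz\Big)\le \mathbb P\Big(\Big\|\sum f_iy_i\Big\|>z\Big)\le C\,\mathbb P\Big(\Big\|\sum\varepsilon_iy_i\Big\|>z/C\Big).
$$
For scalar $y_i$ this is Astashkin's *equivalence in distribution*. It implies the **Sidon property** $\sum|a_i|\le C\|\sum a_if_i\|_\infty$.

For $2\le p\le\infty$ and $B\ge1$, say that $(f_i)$ satisfies $\Lambda(p,B)$ if
$$
\Big\|\sum a_if_i\Big\|_q\le B\sqrt q\,|a|\qquad\text{for all $a$ and all finite }q\in[2,p].
$$
Orthogonal functions bounded by $1$ satisfy $\Lambda(2,1)$. A **$\psi_2$ family** is one satisfying $\Lambda(\infty,B)$ for some $B$. A family is **$K$-subgaussian** if $\mathbb E e^{\langle a,f\rangle}\le e^{K^2|a|^2/2}$ for all $a$. Such a family is centered. Conversely, a centered family satisfying $\Lambda(\infty,B)$ is $O(B)$-subgaussian.

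We write $X\preceq Y$ if $\mathbb E\phi(X)\le\mathbb E\phi(Y)$ for every convex $\phi$. For infinite families this is required on every finite set of coordinates.

### Previous results

Astashkin [1, Theorem 3.3] proved that a sequence has a subsequence equivalent in distribution to the Rademacher system if and only if it has a uniformly bounded, weakly null subsequence whose $L_2$ norms are bounded below. No density estimate is given. For $N$ uniformly bounded orthonormal functions he obtained a subsystem of size $\lfloor\frac16\log_2N\rfloor$ [1, Theorem 4.1], strengthening Kashin's theorem on Sidon subsystems. See [2] for an account of the subject.

For characters, the $\psi_2$ property, the Sidon property and equivalence in distribution coincide, by work of Rudin, Pisier, and Asmar and Montgomery-Smith (see [1, §2] and [4]).

For general bounded systems, Bourgain and Lewko [4] showed that $\psi_2$ does not imply Sidon. They also showed that a normalized, uniformly bounded $\psi_2$ system contains a *Sidon* subsystem of proportional size. This gives no lower bound for the tails, since the Sidon property can be witnessed on an event of arbitrarily small probability.

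They asked whether every uniformly bounded orthonormal $\psi_2$ system is a finite union of Sidon systems. Pisier [5] restated the question and suggested that there should be a counterexample consisting of $\{-1,0,1\}$-valued martingale differences. To my knowledge the question has remained open.

### New results

**Theorem 1.** *There are absolute constants $c_0,C_0>0$ with the following property. Let $(f_i)$ be $K$-subgaussian, $K\ge1$, with $|f_i|\le1$ and $\mathbb Ef_i^2\ge v$. Let $0<\eta<v$. Call $S$ good if*
$$
(v-\eta)\,\varepsilon_S\ \preceq\ f_S\ \preceq\ C_0K\,\varepsilon_S .
$$

*(a) If the family has $N$ members, there is a good set $S$ with*
$$
|S|\ge \frac{c_0\,\eta^4}{\log^2(2/\eta)}\cdot\frac N{K^2}.
$$

*(b) If the family is an infinite sequence and $\gamma(N)=o(N)$, there is an infinite good set $S$ with $|S\cap[1,N]|\ge\gamma(N)$ for infinitely many $N$.*

The lower comparison is the new part. The upper one follows from known results. The constant $v$ cannot be increased, since $\mathbb E|f|=\mathbb Ef^2$ for $\{-1,0,1\}$-valued $f$. The order $N/K^2$ is optimal, as one sees by repeating each of a list of independent signs $K^2$ times.

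**Theorem 2.** *Let $|f_i|\le1$ and $\|f_i\|_2\ge d>0$. The constants $c,C>0$ below depend only on $B$ and $d$.*

*(a) If $f_1,\dots,f_N$ satisfy $\Lambda(p,B)$ with $2\le p\le N$, they contain a $C$-Rademacher family of size at least*
$$
c\,p\log(eN/p).
$$
*This order is optimal for all $p$ and $N$, even for orthonormal systems and scalar coefficients.*

*(b) If an infinite sequence satisfies $\Lambda(\infty,B)$ and $\gamma(N)=o(N)$, it has an infinite $C$-Rademacher subsequence $f_S$ with $|S\cap[1,N]|\ge\gamma(N)$ for infinitely many $N$.*

*(c) If an infinite sequence is orthogonal, it has a $C(d)$-Rademacher subsequence $f_S$ with $|S\cap[1,N]|\ge\frac19\log N$ for infinitely many $N$.*

Astashkin's logarithmic order is the case $p=2$ of (a). The case $p=N$ upgrades the Bourgain–Lewko theorem from the Sidon property to full equivalence in distribution. Since Rademacher families are $\psi_2$, it also gives a finite form of Astashkin's criterion: *up to constants, the largest Rademacher subfamily is as large as the largest $\psi_2$ subfamily.*

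By a theorem of Gaposhkin, every uniformly bounded weakly null sequence has a $\psi_2$ subsequence (see [1, (3.2)]). Thus (b) contains the selection statement of [1, Theorem 3.3]. Part (c) adds a density bound in the orthonormal case with no extra hypothesis, and its order is optimal for the Walsh system. The next theorem shows that (b) is optimal too.

**Theorem 3.** *(a) There is a $\{-1,0,1\}$-valued martingale difference sequence $(f_i)$ with $\mathbb Ef_i^2\ge3/4$, all of whose Sidon subsequences have density zero. In particular, it is not a finite union of Sidon sequences.*

*(b) Any $N\ge2$ functions with $|f_i|\le1$ and $\|f_i\|_2\ge d$ satisfying $\Lambda(\infty,B)$ can be partitioned into at most $C\log N$ families that are $C$-Rademacher, where $C=C(B,d)$.*

*Conversely, fix $C\ge1$. For every large $N$ there are $N$ martingale differences, with values in $\{-1,0,1\}$ and $\mathbb Ef_i^2\ge1/2$, for which any partition into families of Sidon constant at most $C$ has at least $c(C)\log N/(\log\log N)^2$ classes.*

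Martingale differences bounded by $1$ are orthogonal and $1$-subgaussian. After normalization in $L_2$, part (a) therefore answers the Bourgain–Lewko question negatively, in the form Pisier predicted.

The main new tool is Lemma 6. It represents a proportional set of coordinates *exactly* as $M_i+R_i\varepsilon_i$, with the signs independent of the entire family $(M_i,R_i)$. Exactness allows us to control exponentially rare events.

## 2. Comparison tools

We use four elementary facts.

**(P1)** $\mathbb E[X\mid\mathcal G]\preceq X$, by Jensen's inequality.

**(P2)** Martingale differences with $|d_i|\le\tau$ satisfy $(d_i)\preceq\tau\varepsilon$.

**(P3)** If $\rho_i\ge\rho\ge0$, where $\rho$ is a constant and $\rho_i$ is a function of $\varepsilon_1,\dots,\varepsilon_{i-1}$, then $\rho\varepsilon\preceq(\rho_i\varepsilon_i)$.

Both (P2) and (P3) are immediate in dimension one. In general, replace the coordinates by multiples of fresh signs one at a time, starting with the last and conditioning on the past.

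**(P4)** If $a\varepsilon\preceq X+Y$ and $Y\preceq b\varepsilon$ with $0<b<a$, then $(a-b)\varepsilon\preceq X$. No independence is assumed.

Indeed, for $\lambda=a-b$ and convex $\phi$,
$$
\mathbb E\phi(\lambda\varepsilon)\le\mathbb E\phi\Big(\frac\lambda aX+\frac ba\cdot\frac\lambda bY\Big)\le\frac\lambda a\,\mathbb E\phi(X)+\frac ba\,\mathbb E\phi(\lambda\varepsilon),
$$
and we rearrange.

We also use the Kahane–Khintchine inequality: $V=\|\sum\varepsilon_iy_i\|$ satisfies $\|V\|_{2q}\le3\|V\|_q$ for $q\ge1$. If a nonzero $V\ge0$ satisfies $\|V\|_{2q}\le b\|V\|_q$, the Paley–Zygmund inequality for $V^q$ gives
$$
\mathbb P\big(V>\tfrac12\|V\|_q\big)\ge(2b)^{-2q}.\tag{1}
$$

The following lemma is standard; compare [1, Theorem 2.1].

**Lemma 4.** *Suppose that*
$$
A^{-1}\Big\|\sum\varepsilon_iy_i\Big\|_q\le\Big\|\sum f_iy_i\Big\|_q\le A\Big\|\sum\varepsilon_iy_i\Big\|_q
$$
*for all $q\ge1$ and all vector coefficients. Then $(f_i)$ is $C(A)$-Rademacher.*

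*Proof.* Let $U,V$ be the norms of the two sums, in either order. We may assume they are nonzero. Both satisfy (1) with $b=3A^2$. It suffices to show that
$$
\mathbb P(U>8Ab^2z)\le4b^2\,\mathbb P(V>z).
$$
If $2z\le\|V\|_1$, the right side is at least $1$. If $2z\ge\|V\|_\infty$, the left side is $0$. Otherwise $2z=\|V\|_q$ for some $q$. Markov's inequality then bounds the left side by $(2b)^{-2q}$, and (1) applies. ∎

**Lemma 5.** *If $X$ is $K$-subgaussian, $K\ge1$, and $|X_i|\le1$, then $X\preceq C_0K\varepsilon$.*

*Proof.* For such $X$, every seminorm satisfies
$$
\mathbb E\|X\|\le LK\,\mathbb E\|\varepsilon\|\tag{2}
$$
with $L$ absolute. This is a known consequence of the Bednorz–Latała theorem [3] and Talagrand's subgaussian comparison theorem; see [4, Theorem 9] and [5]. We upgrade (2) by the tensorization argument of Song and Talagrand [6], given there for the Gaussian comparison theorem of Liu and van Handel.

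Fix a convex $\phi$ on $\mathbb R^n$ and $\zeta>0$. On $(\mathbb R^n)^m$ put $\Phi(x)=m^{-1}\sum_l\phi(x^l)$ and
$$
D=\{x:\ \max(\Phi(x),\Phi(-x))\le\mathbb E\phi(\varepsilon)+\zeta\}.
$$
For large $m$, a uniform sign vector $\bar\varepsilon$ lies in $D$ with probability greater than $35/36$. Hence the symmetric convex set $D$ spans the space, and its gauge is a seminorm. By (1) with $q=1$ and $b=3$, we have $\mathbb E\|\bar\varepsilon\|_D\le2$.

The vector $\bar X$ formed from $m$ independent copies of $X$ is $K$-subgaussian. By (2), $\bar X/(4LK)\in D$ with probability at least $1/2$. The law of large numbers gives $\mathbb E\phi(X/(4LK))\le\mathbb E\phi(\varepsilon)+\zeta$. ∎

## 3. Extracting independent signs

Let $H$ and $I$ denote Shannon entropy and mutual information, with natural logarithms. We enlarge the probability space by independent uniform variables when needed.

If $(Q_i)$ is $K$-subgaussian and $Z$ is any finite-valued random variable, then
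$$
\sum_i\big\|\mathbb E[Q_i\mid Z]\big\|_2^2\le2K^2H(Z).\tag{3}
$$
It suffices to check this for a finite family. Put $y=\mathbb E[Q\mid Z=z]$. Jensen's inequality gives $\mathbb P(Z=z)e^{\langle a,y\rangle}\le e^{K^2|a|^2/2}$. Taking $a=y/K^2$ yields $|y|^2\le2K^2\log(1/\mathbb P(Z=z))$. Now average over $z$.

**Lemma 6.** *Let $(Q_1,\dots,Q_N)$ be $K$-subgaussian, $K\ge1$, with each $Q_i$ taking at most $\kappa$ values, all in $[-1,1]$, where $\kappa\ge3$. Let $0<\delta\le1$, and let $G$ be finite-valued with $H(G)\le\delta^2N/(4K^2)$. Then there are a nonrandom set $S$ with*
$$
|S|\ge\frac{\delta^4N}{14K^2\log^2\kappa}
$$
*and a uniform sign vector $\varepsilon_S$, independent of $G$, such that for $i\in S$,*
$$
\mathbb E[Q_i\mid G,\varepsilon_S]=\mathbb E[Q_i\mid G]+r_i\varepsilon_i.\tag{4}
$$
*Here $r_i$ is a function of $G$ satisfying*
$$
\mathbb E\big(\mathbb E[Q_i^2\mid G]-r_i\big)_+\le2\delta.\tag{5}
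$$

*Proof.* **Step 1: a forward selection.** This step is a variant of the martingale approximation in [4, §2]. Choose a maximal sequence of distinct indices $j_1,\dots,j_n$ such that the variables $Y_t=Q_{j_t}$ satisfy
$$
\big\|\mathbb E[Y_t\mid G,Y_{<t}]\big\|_2\le\delta\qquad(1\le t\le n).\tag{6}
$$
Here $Y_{<t}=(Y_1,\dots,Y_{t-1})$. Maximality and (3) give
$$
(N-n)\delta^2\le2K^2\big(H(G)+n\log\kappa\big).
$$
Since $\delta^2\le K^2\log\kappa$, it follows that
$$
n\ge\frac{\delta^2N}{6K^2\log\kappa}.\tag{7}
$$

**Step 2: a backward selection.** We examine $t=n,n-1,\dots,1$ and accept or reject each index. Each accepted $t$ receives a sign $\varepsilon_t$ and a random *record* $F_t$ with at most $\kappa^2$ values.

Let $\Theta_t$ be the list of records of the accepted indices greater than $t$, and put
$$
Z_t=(G,Y_{<t},\Theta_t).
$$
Accept $t$ if and only if
$$
\big\|\mathbb E[Y_t\mid Z_t]\big\|_2\le2\delta.\tag{8}
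$$
This decision depends only on a joint distribution, so it is nonrandom.

Suppose $t$ is accepted. Let $\psi(z,\cdot)$ be the nondecreasing quantile function of $Y_t$ given $Z_t=z$. Using fresh randomness, choose $U_t$ uniformly in the interval $\{u\in(0,1):\psi(Z_t,u)=Y_t\}$. Then $U_t$ is uniform on $(0,1)$ and independent of $Z_t$. Define
$$
\varepsilon_t=\operatorname{sign}(U_t-\tfrac12),\qquad Y_t^\pm=\psi\big(Z_t,\tfrac12\pm|U_t-\tfrac12|\big),\qquad F_t=(Y_t^+,Y_t^-).
$$
The sign $\varepsilon_t$ is uniform and independent of $(Z_t,F_t)$. Moreover,
$$
Y_t=M_t+R_t\varepsilon_t,\qquad M_t=\tfrac12(Y_t^++Y_t^-),\quad R_t=\tfrac12(Y_t^+-Y_t^-).\tag{9}
$$

We claim that for $t=n,n-1,\dots,0$:

> The signs attached to the accepted indices greater than $t$ form a uniform sign vector independent of $(G,Y_{\le t},\Theta_t)$.

This is vacuous for $t=n$. Assume it for some $t\ge1$. If $t$ is rejected, the claim for $t-1$ follows by dropping $Y_t$.

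If $t$ is accepted, then $(Z_t,F_t,\varepsilon_t)$ is a function of $(G,Y_{\le t},\Theta_t)$ and fresh randomness. It is therefore independent of the previously constructed signs. Also, $\varepsilon_t$ is independent of $(Z_t,F_t)=(G,Y_{<t},\Theta_{t-1})$. This proves the claim.

Let $S$ be the set of accepted indices, identifying $t$ with $j_t$, and let $\Theta=\Theta_0$. By the claim, $\varepsilon_S$ is independent of $(G,\Theta)$. Since $M_t$ and $R_t$ are functions of $\Theta$, (9) gives (4) with $r_t=\mathbb E[R_t\mid G]$.

**Step 3: the amplitudes.** The conditional median $\mu_t=\psi(Z_t,\frac12)$ lies between $Y_t^-$ and $Y_t^+$. Since $|Y_t|,|\mu_t|\le1$,
$$
\begin{aligned}
\mathbb E[R_t\mid Z_t]&=\mathbb E\big[|Y_t-\mu_t|\ \big|\ Z_t\big]\ge\mathbb E[Y_t(Y_t-\mu_t)\mid Z_t]\\
&\ge\mathbb E[Y_t^2\mid Z_t]-\big|\mathbb E[Y_t\mid Z_t]\big|.
\end{aligned}
$$
Conditioning on $G$ and using (8) proves (5).

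**Step 4: many indices are accepted.** If $t$ is rejected, then (6) and the Pythagorean theorem give the first inequality in
$$
\begin{aligned}
3\delta^2&\le\big\|\mathbb E[Y_t\mid Z_t]-\mathbb E[Y_t\mid G,Y_{<t}]\big\|_2^2\\
&\le2I(Y_t;\Theta_t\mid G,Y_{<t})\le2I(Y_t;\Theta\mid G,Y_{<t}).
\end{aligned}
$$
The second is Pinsker's inequality for the conditional laws of $Y_t$. The third holds because $\Theta_t$ is part of $\Theta$. By the chain rule,
$$
3\delta^2(n-|S|)\le2I(Y_1,\dots,Y_n;\Theta\mid G)\le2H(\Theta)\le4|S|\log\kappa .
$$
Thus $|S|\ge3\delta^2n/(7\log\kappa)$, and (7) completes the proof. ∎

## 4. Proof of Theorem 1

The upper comparison is Lemma 5.

Put $\delta=\eta/5$ and $\tau=1/\lceil1/\delta\rceil$. Conditionally on $f$, round the $f_i$ independently and without bias to neighboring points of $\tau\mathbb Z\cap[-1,1]$. Call the results $Q_i$. They take at most $\kappa=2\lceil1/\delta\rceil+1$ values and satisfy $\mathbb EQ_i^2\ge v$. By Hoeffding's lemma, $Q$ is $\sqrt2K$-subgaussian. By (P2),
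$$
Q-f\preceq\delta\varepsilon.\tag{10}
$$

**(a)** Apply Lemma 6 with $G$ constant. It gives a set $S$ of the required size such that $\mathbb E[Q_i\mid\varepsilon_S]=r_i\varepsilon_i$, with constants $r_i\ge v-2\delta$. By (P3) and (P1), $(v-2\delta)\varepsilon_S\preceq Q_S$. Now (10) and (P4) give $(v-3\delta)\varepsilon_S\preceq f_S$.

**(b)** The set $\mathcal H=\{h\in L_2:0\le h\le1,\ \mathbb Eh\ge v\}$ is weakly compact and contains every $Q_i^2$. There is $h\in\mathcal H$ such that $\{i:Q_i^2\in\mathcal U\}$ has positive upper density for every weak neighborhood $\mathcal U$ of $h$. Otherwise compactness would cover $\mathbb N$ by finitely many sets of density zero.

Put $G_0=\delta\lfloor h/\delta\rfloor$. Then $G_0\le h$ and $\mathbb EG_0\ge v-\delta$. We construct finite sets $S_l$, sign vectors $\varepsilon^l=\varepsilon_{S_l}$, and finite-valued variables
$$
G_l=(G_{l-1},Q_{S_l},\varepsilon^l).
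$$

Suppose $G=G_{l-1}$ is given, and let $\pi$ be the least positive probability of one of its values. By (3), $\sum_i\|\mathbb E[Q_i\mid G]\|_\infty^2\le4K^2H(G)/\pi$. Choose $n_l$ larger than all previously selected indices and such that
$$
\sum_{i>n_l}\|\mathbb E[Q_i\mid G]\|_\infty^2\le2^{-l}(\delta/C_0)^2.\tag{11}
$$
Since $\mathbb E[h\mid G]\ge G_0$, the choice of $h$ shows that
$$
J=\{i>n_l:\ \mathbb E[Q_i^2\mid G]\ge G_0-\delta\text{ a.s.}\}
$$
has positive upper density.

Apply Lemma 6 to $(Q_i)_{i\in J\cap[1,N]}$ and $G$, with $\delta\pi/2$ in place of $\delta$. The entropy hypothesis holds for large $N$. For arbitrarily large $N$, the lemma selects at least $c_lN$ indices, where $c_l>0$ does not depend on $N$. We can therefore choose $N_l$ and a nonempty selected set $S_l\subset(n_l,N_l]$ with $|S_l|\ge\gamma(N_l)$. By (5) and the definition of $\pi$,
$$
r_i\ge G_0-2\delta\quad\text{a.s.}\qquad(i\in S_l).\tag{12}
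$$
This completes the construction.

Fix $L$ and work on $S'=S_1\cup\dots\cup S_L$. For each $l\ge0$, the vector $(\varepsilon^{l+1},\dots,\varepsilon^L)$ is uniform and independent of $G_l$. Hence (4) gives, for $i\in S_l$,
$$
\mathbb E[Q_i\mid\varepsilon_{S'}]=m_i+\rho_i\varepsilon_i,\qquad m_i=\mathbb E[Q_i\mid\varepsilon^{<l}],\quad \rho_i=\mathbb E[r_i\mid\varepsilon^{<l}].
$$
The signs are independent of $G_0$, so (12) gives $\rho_i\ge v-3\delta$.

The vector $m$ is centered, and $|m|\le\delta/C_0$ by (11). Hoeffding's lemma shows that $C_0m/\delta$ is $1$-subgaussian. Thus $-m\preceq\delta\varepsilon_{S'}$ by Lemma 5. Applying (P3), (P4) and (P1) in turn gives
$$
(v-4\delta)\varepsilon_{S'}\preceq\mathbb E[Q_{S'}\mid\varepsilon_{S'}]\preceq Q_{S'}.
$$
Finally, (10) and (P4) give $(v-\eta)\varepsilon_{S'}\preceq f_{S'}$. So $S=\bigcup_lS_l$ is good. ∎

## 5. Proof of Theorem 2

### The $\psi_2$ case

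Suppose $\Lambda(\infty,B)$ holds. Put $\mu_i=\mathbb Ef_i$ and $g_i=(f_i-\mu_i)/2$. Then $|g_i|\le1$ and $g$ is $O(B)$-subgaussian.

The inequality for $q=2$ gives $|\mu|\le\sqrt2B$. After discarding at most $4B^2/d^2$ indices, we therefore have $\mathbb Eg_i^2\ge d^2/8$. Apply Theorem 1 to $g$ with $v=d^2/8$ and $\eta=v/2$. On the selected set, $g$ satisfies the hypothesis of Lemma 4. So does $f$, because
$$
\Big\|\sum g_iy_i\Big\|_q\le\Big\|\sum f_iy_i\Big\|_q\le2\Big\|\sum g_iy_i\Big\|_q+\Big\|\sum\mu_iy_i\Big\|
$$
and
$$
\Big\|\sum\mu_iy_i\Big\|\le|\mu|\,\Big\|\sum\varepsilon_iy_i\Big\|_2\le3\sqrt2B\,\Big\|\sum\varepsilon_iy_i\Big\|_q .
$$

This proves (b). It also shows that $N$ functions satisfying $\Lambda(\infty,B)$ contain a $C$-Rademacher family of size at least $cN$. For $N\le8B^2/d^2$ a single function suffices, since $d^2\le\|f_i\|_q\le1$.

### Part (a): existence

It now suffices to find a set $A$ of size at least $c(B)\,p\log(eN/p)$ on which $\Lambda(\infty,\max(B,4))$ holds. Put $R=N/p$.

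If $R$ is bounded in terms of $B$, take any $\lfloor p\rfloor$ indices. For $q\ge p$ we then have $\|\sum_Aa_if_i\|_q\le\sqrt p\,|a|$.

For larger $R$ we use a second moment argument in the spirit of Kashin's lemma [1, Lemma 4.2]. Let $s=\frac18p\log R$. Include each index in $A$ independently with probability $\rho=s/N$. For $x\in\{-1,1\}^A$ put
$$
w_A(x)=\mathbb E\prod_{i\in A}(1+x_if_i).
$$
Let $f'$ be an independent copy of $f$. With the uniform measure on the cube, $\|w_A\|_2^2=\mathbb E\prod_{i\in A}(1+f_if_i')$. Conditioning on $f'$ shows that $\|\langle f,f'\rangle\|_p\le B\sqrt{pN}$. Therefore
$$
\begin{aligned}
\mathbb E_A\|w_A\|_2^2&\le\mathbb Ee^{\rho\langle f,f'\rangle}\le e^p+e^s\,\mathbb P(\rho\langle f,f'\rangle>p)\\
&\le e^p+\Big(\frac{B\log R}{8R^{3/8}}\Big)^p\le e^p+1
\end{aligned}
$$
when $R$ is large in terms of $B$. We may also assume $s\ge8$. By the Markov and Chebyshev inequalities, some $A$ satisfies $|A|\ge s/2$ and $\|w_A\|_2^2\le4(e^p+1)\le e^{2p}$.

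For fixed $f$, the function $\prod_A(1+x_if_i)$ is a probability density on the cube with barycenter $f_A$. The Jensen, Cauchy–Schwarz and Khintchine inequalities give
$$
\mathbb E|\langle a,f_A\rangle|^q\le\mathbb E\big[w_A(\varepsilon)|\langle a,\varepsilon\rangle|^q\big]\le e^p\big(\sqrt{2q}\,|a|\big)^q.
$$
For $q\ge p$ this yields $\|\langle a,f_A\rangle\|_q\le4\sqrt q\,|a|$. For $q\le p$ the hypothesis applies.

### Part (a): optimality

Suppose $f_S$ is bounded by $1$ and has Sidon constant at most $C$ on a space with $2^r$ points. Then
$$
|S|/C\le\mathbb E_\varepsilon\Big\|\sum_S\varepsilon_if_i\Big\|_\infty\le\sqrt{2|S|\log2^{r+1}},
$$
so $|S|\le2C^2(r+1)$. Applied to the Walsh system, this shows that the order in (c) is optimal.

Let $t=\min(N,2\lceil p/2\rceil)$. The greedy Gilbert–Varshamov construction gives $N$ vectors in $\mathbb F_2^r$, any $t$ of which are linearly independent, provided $2^r>\sum_{j<t}\binom Nj$. We may take $r\le1+2p\log_2(eN/p)$.

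The corresponding characters are $t$-wise independent signs. Their linear combinations have the same even moments as Rademacher sums up to order $2\lceil p/2\rceil$. Hence they are orthonormal and satisfy $\Lambda(p,\sqrt2)$. Their subfamilies with Sidon constant at most $C$ have size $O(C^2p\log(eN/p))$.

### Part (c)

Fix $k_0$ with $2^{1-k_0}\le d^2/8$. For $k\ge k_0$, choose integers $n_k$ independently and uniformly in $(64^k,2\cdot64^k]$, and put $g_k=f_{n_k}$. Below, $T$ ranges over nonempty finite subsets of $\{k_0,k_0+1,\dots\}$. In this subsection only, $g_T$ and $x_T$ denote products over $T$. We have
$$
\beta:=\sum_T4^{-\max T}\le2^{1-k_0}\le d^2/8\le1/8.
$$

Let $m=\max T$ and $k\notin T$. Condition on all choices except $n_m$. By Bessel's inequality, each of $(\mathbb Eg_T)^2$ and $(\mathbb Eg_Tg_k^2)^2$ has average at most $64^{-m}$ over $n_m$. So each exceeds $16^{-m}$ with probability at most $4^{-m}$.

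Thus, with probability at least $7/8$,
$$
|\mathbb Eg_T|\le4^{-\max T}\quad\text{for all }T.\tag{13}
$$
Likewise, each $k$ belongs with probability at least $7/8$ to
$$
\mathcal K=\{k:\ |\mathbb Eg_Tg_k^2|\le4^{-\max T}\text{ for all }T\not\ni k\}.
$$
By Fatou's lemma, the expected lower density of the complement of $\mathcal K$ is at most $1/8$. We may therefore fix a choice for which (13) holds and $\mathcal K$ has upper density at least $1/2$. Since $2\log64<9$, the set $S=\{n_k:k\in\mathcal K\}$ has the required growth.

For finite $F\subset\mathcal K$, consider the Riesz product
$$
\Pi(\omega,x)=\prod_{k\in F}(1+x_kg_k(\omega)),\qquad x\in\{-1,1\}^F.
$$
It is nonnegative. Its integral in $x$ is $1$, and its integral in $\omega$ is at most $1+\beta\le2$. Both associated integral operators therefore have norm at most $2$ on every vector-valued $L_q$.

One operator maps $x_k$ to $g_k$. Hence $\|\sum g_ky_k\|_q\le2\|\sum\varepsilon_ky_k\|_q$. The other maps $\sum g_ky_k$ to
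$$
\sum_k(\mathbb Eg_k^2)\,x_ky_k+\sum_{\emptyset\ne T\subset F}x_T\sum_kc_{k,T}\,x_ky_k,
$$
where $c_{k,T}=\mathbb Eg_T$ for $k\in T$ and $c_{k,T}=\mathbb Eg_Tg_k^2$ otherwise. By the contraction principle, the $L_q$ norm of this function is at least $(d^2-\beta)\|\sum\varepsilon_ky_k\|_q$. Lemma 4 completes the proof. ∎

## 6. Proof of Theorem 3

Both constructions use the device in [5] of switching off a sign when an earlier sum is too large.

### Part (a)

For $n\ge0$, let $I_n=[2^n,2^{n+1})\cap\mathbb N$ and $\lambda_n=4\cdot2^{3n/4}$. Let $\sigma_i(j)=(-1)^{\lfloor j/2^i\rfloor}$ encode the $i$-th binary digit of $j$. For $j\in I_n$ define recursively
$$
f_j=\varepsilon_j\,\mathbf 1\Big\{\Big|\sum_{i\in I_m}\sigma_i(j)f_i\Big|\le\lambda_m\ \text{ for all }m<n\Big\}.
$$
These are martingale differences. Orthogonality and Chebyshev's inequality give
$$
\mathbb P(f_j=0)\le\sum_{m\ge0}2^m/\lambda_m^2<1/4.
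$$

Let $S$ have positive upper density. For some $\theta>0$, we have $|S\cap I_n|\ge\theta2^n$ for infinitely many $n$. Fix $L\ge1$. Choose $n_1<\dots<n_L$ among these values of $n$, successively so large that
$$
n_l\ge b_l,\qquad 2^{n_l-b_l}\ge2L\lambda_{n_l},\qquad 2^{n_l}/\lambda_{n_l}^2\le1/L,\tag{14}
$$
where $b_1=0$ and $b_l=2^{n_{l-1}+1}$. For uniform $j\in I_{n_l}$, the first condition makes the signs $\sigma_i(j)$, $i\in I_{n_1}\cup\dots\cup I_{n_{l-1}}$, independent and uniform.

Given a sign sequence $u$, define recursively
$$
J_l=\{j\in I_{n_l}:\ \sigma_i(j)=u_i\text{ for all }i\in A_1\cup\dots\cup A_{l-1}\},\qquad A_l=S\cap J_l.
$$
Then $|J_l|=2^{n_l-|A_1|-\dots-|A_{l-1}|}\ge2^{n_l-b_l}$, and
$$
\frac{|A_l|}{|J_l|}=2^{-n_l}\sum_{j\in S\cap I_{n_l}}\ \prod_{k<l}\prod_{i\in A_k}\big(1+u_i\sigma_i(j)\big).
$$
The set $A_k$ depends only on the coordinates of $u$ in blocks before $I_{n_k}$. For uniform $u$, each double product therefore has mean $1$. So we can fix $u$ such that $\sum_l|A_l|/|J_l|\ge\theta L$. Put
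$$
P_l=\frac1{|J_l|}\sum_{j\in A_l}u_jf_j .
$$
The coefficients of $\sum_lP_l$ are supported in $S$ and have $\ell_1$ norm at least $\theta L$.

We claim that $\sum_l|P_l|\le2$ everywhere. Fix a point of the probability space. If all $|P_l|\le1/L$, there is nothing to prove. Otherwise let $k$ be the first index with $|P_k|>1/L$. By (14),
$$
\Big|\sum_{i\in A_k}u_if_i\Big|>2\lambda_{n_k}.
$$
Let $l>k$ and choose $j$ uniformly in $J_l$. Then $\sigma_i(j)=u_i$ on $A_k$, while the signs $\sigma_i(j)$, $i\in I_{n_k}\setminus A_k$, are independent and uniform. The condition $f_j\ne0$ forces
$$
\Big|\sum_{i\in I_{n_k}\setminus A_k}\sigma_i(j)f_i\Big|>\lambda_{n_k}.
$$
By Chebyshev's inequality and (14), this holds for at most a fraction $1/L$ of the indices $j\in J_l$. Thus $|P_l|\le1/L$ for every $l\ne k$. Since $|P_k|\le1$, the claim follows.

The Sidon constant of $f_S$ is therefore at least $\theta L/2$. As $L$ is arbitrary, $f_S$ is not Sidon.

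### Part (b)

For the upper bound, repeatedly remove a proportional Rademacher subfamily, using the $\psi_2$ case of Theorem 2.

For the lower bound we use a tree of coloring histories, a familiar construction in hypergraph coloring. Fix an integer $M\ge2$ and put $k=\lceil9C^2\log(4M)\rceil$. The indices are the words over $\{1,\dots,M\}$ of length less than $Mk$, listed in order of length. There are at most $M^{Mk}$ of them.

For a word $w$ and a letter $a$, let $D_a(w)$ be the set of words $x$ such that $xa$ is a prefix of $w$, possibly $w$ itself. Define
$$
f_w=\varepsilon_w\,\mathbf 1\Big\{\Big|\sum_{x\in D_a(w)}f_x\Big|\le\sqrt{2|D_a(w)|\log(4M)}\ \text{ for every }a\Big\}.
$$
These are martingale differences. By Azuma's inequality, each of the $M$ conditions fails with probability at most $1/(2M)$. Hence $\mathbb Ef_w^2\ge1/2$.

Let $\chi$ be any coloring of the words with colors $1,\dots,M$. Start at the empty word and pass from $w$ to $w\chi(w)$. This path visits $Mk$ words, so some color $a$ occurs at least $k$ times. Let $x_1,\dots,x_k$ be its first $k$ occurrences.

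Then $D_a(x_t)=\{x_1,\dots,x_{t-1}\}$. Consequently $f_{x_t}=0$ whenever $|f_{x_1}+\dots+f_{x_{t-1}}|>\sqrt{2k\log(4M)}$. Induction on $t$ gives
$$
\|f_{x_1}+\dots+f_{x_k}\|_\infty\le\sqrt{2k\log(4M)}+1<3\sqrt{k\log(4M)}\le k/C .
$$
So the class of color $a$ has Sidon constant greater than $C$.

For large $N$, we can take $M\ge c(C)\log N/(\log\log N)^2$ with $M^{Mk}\le N$. Append independent signs to obtain exactly $N$ functions. ∎

The factor $(\log\log N)^2$ between the two bounds in Theorem 3(b) remains open.
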